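# Optimal Partition Refinement for Weighted Tree Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deifel, Milius, Schröder and Wißmann minimize weighted tree automata over an arbitrary commutative monoid in time $O(m\log^2 m)$ for a fixed signature, and pay a further factor when the rank grows. We give a deterministic algorithm that runs in time $O((m+n)\log n)$ for every commutative monoid and every signature, where $n$ is the number of states and $m$ is the total size of the transitions. It rests on a stronger, amortized form of their generic complexity theorem. We also prove a matching lower bound for all algorithms, including randomized ones, that access weights by addition and comparison. Finally, we show that subtraction allows the bound to be beaten on dense systems: Markov chain lumping and colour refinement take expected time $O(m\log(n^2/m)+m\log\log n)$ for $m\ge n$.

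## 1 Introduction

To minimize a state-based system under bisimilarity, one computes the coarsest partition of its states that is compatible with its transitions. For many system types with $n$ states and $m\ge n$ edges, partition refinement does this in time $O(m\log n)$. Examples are deterministic automata [13], transition systems [17] and Markov chains [7, 18]. These algorithms inspect only the edges into the smaller part of a block that has been split. What they need to know about the larger part follows from determinism or by subtraction.

Wißmann, Dorsch, Milius and Schröder [21] unified these algorithms by treating systems as coalgebras and confining the type-specific work to a *refinement interface*. Deifel, Milius, Schröder and Wißmann [6, 20] showed that an interface spending time $p$ per edge yields run time $O(p\cdot m\log n)$. For weights in a monoid without subtraction, they keep sums in search trees, so that $p=\log m$. On weighted tree automata with $k\ge n$ transitions and rank $r$, this gives $O(rk\log k\,(\log k+r))$. The earlier algorithms of Högberg, Maletti and May [12] take time $O(rkn)$ in general and $O(r^2k\log n)$ for cancellative monoids. Later algorithms also carry an extra factor: the logarithm of the number of distinct weights for fuzzy systems [16], and typically the maximal out-degree for arbitrary functors [14].

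We make three contributions. First, we remove the extra factors in [6, 12]. The generic bound continues to hold when the interface spends time $p\,\ell\log(2d/\ell)$, instead of $p\,\ell$, to separate $\ell$ out of $d$ edges (Theorem 3.3). Every commutative monoid meets this weaker requirement with $p=1$. Treating tuples of states directly then gives time $O(rk\log n)$ for weighted tree automata (Theorem 5.2), which is an improvement for cancellative monoids as well.

Second, we prove optimality. The known $\Omega(m\log n)$ bounds [2, 11] apply to algorithms that proceed by splitting blocks and are charged a prescribed cost for each split. Ours applies to any algorithm that accesses weights through addition and comparison (Theorem 5.4). For $k\ge n$ and $r\le n^{1/8}$, the worst-case number of monoid operations needed is
$$\Theta\big(k\cdot\min(\log k,\ r\log n)\big).$$

Third, we show that the lower bound does not extend to weights in $\mathbb Z$, $\mathbb Q$ or $\mathbb R$. For these, a Las Vegas algorithm takes time $o(m\log n)$ whenever $m=n^{2-o(1)}$ (Theorem 5.5). In particular, a dense Markov chain can be lumped in expected time $O(n^2\log\log n)$.

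All proofs are in the appendix.

## 2 Theoretical Foundations

Logarithms are binary, and $n\ge2$. We write $[r]=\{1,\dots,r\}$ and $3=\{0,1,2\}$, and $!$ for the map to a singleton set $1$. The quotient map of a partition $R$ is $q_R$.

For a functor $F$ on sets, an *$F$-coalgebra* is a map $c\colon X\to FX$. A *morphism* from $c$ to $c'\colon X'\to FX'$ is a map $h$ with $Fh\cdot c=c'\cdot h$. States are *behaviourally equivalent* if some morphism identifies them. To *minimize* $c$ is to compute this equivalence.

**Example 2.1.**

1. For a commutative monoid $(M,+,0)$, the set $M^{(X)}$ consists of the finitely supported maps $X\to M$, and $M^{(h)}$ sums over the fibres of $h$. Coalgebras are weighted transition systems. Put $c(x,S)=\sum_{y\in S}c(x)(y)$. Behavioural equivalence is the coarsest partition such that, for every block $S$, the map $c(-,S)$ is constant on blocks.
2. A signature $\Sigma$ defines the functor $\Sigma X=\{\sigma(x_1,\dots,x_{\mathrm{ar}(\sigma)})\mid \sigma\in\Sigma,\ x_i\in X\}$.

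We work on a random access machine. As in [6], adding two monoid elements and comparing them in a fixed total order take unit time. The order need not be compatible with addition.

## 3 Generic Partition Refinement

### 3.1 Amortized Refinement Interfaces

For $S\subseteq B\subseteq Y$, let $\chi_S^B\colon Y\to3$ be $2$ on $S$, $1$ on $B\setminus S$, and $0$ elsewhere.

**Definition 3.1** ([6, 21]). An *encoding* of $F$ assigns to each $u\in FY$ a finite bag $\flat(u)$ of *edges* $(a,y)\in A\times Y$, where $A$ is a fixed set of labels. Let $\flat_S(u)$ be the bag of labels of the edges into $S$. A *refinement interface* consists of a set $W$ and operations $\mathsf{init}$ and $\mathsf{update}$ for which there are maps $w(B)\colon FY\to W$ satisfying
$$\begin{aligned}
\mathsf{init}(F!(u),\flat_Y(u))&=w(Y)(u),\\
\mathsf{update}(\flat_S(u),w(B)(u))&=\big(w(S)(u),\ F\chi_S^B(u),\ w(B\setminus S)(u)\big)
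\end{aligned}$$
for all $S\subseteq B\subseteq Y$. The functor is *zippable* if the canonical maps $F(U+V)\to F(U+1)\times F(1+V)$ are injective.

The edges of a coalgebra $c$ are those of all the $c(x)$. Our algorithm passes each computed element of $W$ to $\mathsf{update}$ at most once, so an implementation may overwrite it.

**Definition 3.2.** The *charge* of a call to $\mathsf{init}$ on $d$ labels is $1+d$. The charge of a call to $\mathsf{update}$ with $\ell=|\flat_S(u)|$ and $d=|\flat_B(u)|$ is
$$1+\ell\log(2d/\ell),$$
read as $1$ if $\ell=0$. An implementation has *amortized factor* $p\ge1$ if, in every run, its calls together take time $O(p)$ times their total charge, and elements of $F1$ and of $F3$ can be compared in a total order in time $O(p)$. The factor may depend on the input.

**Theorem 3.3.** *Let $F$ be a zippable functor with a refinement interface of amortized factor $p$. Then $F$-coalgebras with $n$ states and $m$ edges can be minimized in time $O(p\,(m+n)\log n)$.*

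The corresponding theorem of [6] has the same conclusion but requires every call to take time $O(p)$ per label. (It states the cost of comparisons for $W$; the values that our algorithm compares lie in $F1$ and $F3$.) We allow a call on a single label to take time $p\log(2d)$. This is affordable because the terms $\log(d/\ell)$ telescope along the history of each edge.

### 3.2 The Algorithm

We keep a partition $P$ of the state set $X$, initially $\{X\}$, in an array in which the blocks are intervals [18]. It changes only through the following procedure.

$\mathsf{Split}(v)$ replaces each block by the fibres of a map $v$ on that block. All fibres of the block except a largest one are put on a worklist, and we call them *splitters*. The map $v$ is given by a list of *marked* states and their values. The unmarked states of a block share a *default* value, which is supplied for each block containing a marked state.

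**Lemma 3.4.** *For any sequence of calls to $\mathsf{Split}$, the following hold.*

1. *The successive splitters containing a given state at least halve in size, and the first has size at most $n/2$. In particular, all splitters together have size at most $n\log n$.*
2. *Two states share a block iff no splitter created so far separates them.*
3. *For every $L\ge1$, at most $n/L$ splitters have size at least $L$.*
4. *If there are $z$ marks in total, the calls take $O(z+n\log n)$ steps and comparisons.*

To cover tree automata, we formulate the algorithm for maps
$$f\colon X\to O,\qquad c\colon X\to FY,\qquad t\colon Y\to\Sigma X,$$
with $X$ and $Y$ finite. These present the coalgebra $\langle f,Ft\cdot c\rangle\colon X\to O\times F\Sigma X$. We write $y_i$ for the $i$-th argument of $t(y)$.

Following Valmari and Lehtinen's treatment of transitions [19], we refine a partition $R$ of $Y$ alongside $P$. For each state $x$ with an edge into $B\in R$, a *cell* stores $w(B)(c(x))$, and all edges from $x$ into $B$ point to this cell. Cells play the role of the counters in [17].

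**Algorithm 3.5.**

*Preparation.* Let $R$ partition $Y$ by the symbol of $t(y)$. Fill the cells. Using $\mathsf{Split}$, make $P$ the kernel of $\langle f,Fq_R\cdot c\rangle$.

*Main loop.* While the worklist is nonempty, remove a splitter $U$ and compute the nonempty sets $Y_i=\{y\mid y_i\in U\}$. For each of them in turn, and each $B\in R$ with $\emptyset\ne B\cap Y_i\ne B$, perform the following *cut*.

1. Let $S$ be the smaller of $B\cap Y_i$ and $B\setminus Y_i$. Replace $B$ by $S$ and $B\setminus S$ in $R$.
2. Collect the edges into $S$ by source, and mark their sources.
3. For each marked $x$, call $\mathsf{update}$ on the empty bag and the contents of its cell for $B$. Take the middle result as the default value of the block of $x$, and put the third result back into the cell.
4. For each marked $x$, call $\mathsf{update}$ on its collected labels and the contents of that cell. Store the first result in a new cell for the collected edges and the third in the old cell. Let $v(x)$ be the middle result.
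5. Call $\mathsf{Split}(v)$.

Let $s$ be the sum of the arities of all $t(y)$, let $e$ be the number of edges, and let $K$ be the number of edges collected over all cuts. Let $H$ be the sum of $d\log j$ over all initial cells, where $d$ is the number of edges of the cell and $j$ is the number of their distinct targets.

**Proposition 3.6.** *For zippable $F$, Algorithm 3.5 computes behavioural equivalence. Suppose that the preparation makes $O(n+e)$ marks. Then the main loop and all calls to $\mathsf{Split}$ incur $O(n\log n+e+K+H)$ comparisons and charges. With amortized factor $p$, they take time*
$$O\big((n+s)\log n+p\,(n\log n+e+K+H)\big).$$
*Moreover, the sets $S$ in the cuts have total size at most $\min(s\log n,\ |Y|\log|Y|)$.*

### 3.3 Monoid-Valued Functors

The functor $M^{(-)}$ is zippable, since a map on $U+V$ is determined by its two restrictions. We use the interface of [6], but with numbered edges. If $u\in M^{(Y)}$ has support $\{y^1,\dots,y^d\}$, the edge to $y^i$ has label $(i,u(y^i))$. For a set $E$ of labels, let $\sum E$ be the sum of their second components. Put
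$$\begin{aligned}
w(B)(u)&=\big(\textstyle\sum_{y\notin B}u(y),\ \flat_B(u)\big),\qquad \mathsf{init}(a,E)=(0,E),\\
\mathsf{update}(E',(a,E))&=\big((a+b,E'),\ (a,b,b'),\ (a+b',E\setminus E')\big),
\end{aligned}$$
where $b=\sum(E\setminus E')$ and $b'=\sum E'$. The axioms hold by substitution.

The numbers let us locate labels without searching. We store $E$ at the leaves of a tree of partial sums and remove all of $E'$ at once. The paths to $\ell$ out of $d$ leaves cover only $O(\ell\log(2d/\ell))$ nodes, an estimate familiar from the merging of balanced trees [5].

**Proposition 3.7.** *For every commutative monoid, this interface has an implementation with amortized factor $1$.*

## 4 Instances

Table 1 compares our results with earlier bounds.

**Table 1.** Asymptotic run times, for $m,k\ge n$. Here $l$ is the number of distinct weights.

| System | Earlier bound | This paper |
|---|---|---|
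| $M$-weighted systems | $m\log n\,\log\min(\lvert M\rvert,m)$ [6] | $m\log n$ |
| Fuzzy systems, $M=([0,1],\max,0)$ | $m\log n\,\log l$ [16] | $m\log n$ |
| Weighted tree automata | $rk\log k\,(\log k+r)$ [6] | $rk\log n$ |
| The same, $M$ cancellative | $r^2k\log n$ [12] | $rk\log n$ |
| Markov chains, colour refinement | $m\log n$ [2, 18] | $m\log(n^2/m)+m\log\log n$, expected |

**Composite system types.** The construction in [6, Section 3.3] reduces a composite functor to the sum of its building blocks, using at most one intermediate state per edge. The interface of the sum calls the interfaces of the summands. Theorem 3.3 and Proposition 3.7 therefore give time $O((m+n)\log(m+n))$ for every fixed functor in the grammar of [6], with arbitrary monoids. Here $m$ counts the edges on all levels.

## 5 Weighted Tree Automata

**Definition 5.1.** A *weighted tree automaton* over $M$ consists of a finite set $X$ of states, an output map $f\colon X\to M$, and a finite set of *transitions* $\sigma(x_1,\dots,x_{\mathrm{ar}(\sigma)})\to x$, each with a nonzero weight in $M$. We write $k$ for the number of transitions and $r$ for the maximal arity. The *size* $m\le(r+1)k$ is the sum of $1+\mathrm{ar}(\sigma)$ over all transitions.

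We assume that $r\ge1$, that $k\ge2$, and that symbols are numbered by integers in $[k]$. Assigning to $x$ its output and the weighted left-hand sides of the transitions to $x$ gives a coalgebra for $M\times M^{(\Sigma(-))}$. Its behavioural equivalence is the coarsest *backward bisimulation* that respects $f$ [6]. That is, for every symbol $\sigma$ and all classes $D_1,\dots,D_{\mathrm{ar}(\sigma)}$, equivalent states receive the same total weight from the terms $\sigma(x_1,\dots)$ with $x_i\in D_i$. A constant $f$ gives the notion in [12].

### 5.1 Arbitrary Monoids

We apply Algorithm 3.5 with $Y$ the set of transitions.

**Theorem 5.2.** *Weighted tree automata over any commutative monoid can be minimized deterministically in time $O((m+n)\log n)$. The number of additions and comparisons in the monoid is*
$$O\big(n\log n+k\min(\log k,\ r\log n)\big).$$
*The constants depend on neither the monoid nor the signature.*

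A *forward bisimulation* [12] is an equivalence under which related states $x,x'$ have equal outputs and, for every context $C=\sigma(x_1,\dots,\Box,\dots,x_{\mathrm{ar}(\sigma)})$, the terms $C[x]$ and $C[x']$ send equal total weight into every class.

**Corollary 5.3.** *The coarsest forward bisimulation can also be computed in time $O((m+n)\log n)$.*

### 5.2 A Matching Lower Bound

A *black-box algorithm* is given the states and transitions of the input openly. The weights, the outputs and the element $0$ are given in registers. The algorithm accesses registers only by adding two of them into a new register or by comparing two of them. It may be randomized, and its other computation is unrestricted. The algorithm of Theorem 5.2 and the algorithm for arbitrary monoids in [6] are of this kind. We count only additions, so comparisons are free.

Let $M_\cup$ be the monoid of finite subsets of $\mathbb N$ under union, ordered as binary numbers. Equivalently, it is $\mathbb N$ with bitwise or and the usual order.

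**Theorem 5.4.** *There is $\varepsilon>0$ such that the following holds for all sufficiently large $n$. A black-box algorithm that minimizes over $M_\cup$ with error probability at most $1/3$ performs, in expectation,*

1. *for $n\le m\le n^2$, at least $\varepsilon\, m\log n$ additions on some weighted transition system with at most $n$ states and $m$ edges;*
2. *for $k\ge n$ and $1\le r\le n^{1/8}$, at least $\varepsilon\, k\min(\log k,\ r\log n)$ additions on some weighted tree automaton with at most $n$ states, $k$ transitions and rank $r$.*

The proof hides a sequence of exceptional transitions in the weights. Each can be detected only in a sum over several left-hand sides from one block, and that block depends on the earlier exceptional transitions. Sums formed in the search for one of them quickly become useless for the later ones.

### 5.3 Torsion-Free Groups

In a group, many states can be tested at once by a random linear combination. We assume here that multiplying a weight by an integer of $O(\log n)$ bits takes unit time. Unit-cost positive multiples would not affect Theorem 5.4, since $M_\cup$ is idempotent.

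**Theorem 5.5.** *Let $G$ be a torsion-free abelian group, such as $\mathbb Z$, $\mathbb Q$ or $\mathbb R$. There is a randomized algorithm that minimizes $G^{(-)}$-coalgebras with $n$ states and $m\ge n$ edges, is always correct, and takes expected time*
$$O\big(m\log(2n^2/m)+m\log\log n\big).$$
*An initial partition may be prescribed.*

The proof combines Freivalds' fingerprints [10] with pooled testing [8]. Random linear combinations have been used for colour refinement before; for instance, Biondi, Tribastone and Tschaikowski [3] obtain an $O(mn)$ algorithm suited to GPUs. Theorem 5.5 is consistent with the lower bound of [2], whose cost model charges for the edges into a splitter. Our algorithm avoids scanning these edges for splitters of intermediate size.

## 6 Conclusion and Future Work

Weighted tree automata can be minimized in time $O((m+n)\log n)$ without assumptions on the monoid or the signature. As a function of $m$ and $n$, this is optimal for algorithms that are generic in the monoid.

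The lower bound concerns black-box access to one infinite monoid. It does not apply to algorithms that read the bits of the weights, nor to unweighted systems. When $\log k=o(r\log n)$, it shows that our number of monoid operations is optimal in the stated range, but leaves room to speed up the remaining work. We also leave open whether $o(m\log n)$ time is possible for sparse Markov chains or for the monoid $(\mathbb N,\max,0)$. The algorithms have not been evaluated experimentally.

# Appendix

## A Omitted Proofs

### A.1 Proof of Lemma 3.4

(1) A splitter has at most half the size of the block it comes from. That block is contained in every earlier splitter that meets it.

(2) Splitters are former blocks, so they are unions of current blocks. When two states are separated, at least one of their two fibres becomes a splitter.

(3) The sets of size at least $L$ that are ever blocks form a tree under inclusion. Its leaves are disjoint, so there are at most $n/L$ of them. At each inner node, all children but one are splitters. The tree therefore has fewer splitters than leaves.

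(4) In a block $C$, first unmark the states that have the default value. Group the remaining marked states by multiset sorting [15]: find a median value in linear time [4], remove its fibre, and recurse on the smaller and the larger values. Subproblems halve in size, so a state with fibre $D$ takes part in at most $1+\log(|C|/|D|)$ rounds. As in [7], the logarithms telescope to at most $\log n$ per state.

Move the marked fibres to the end of the interval of $C$ and give them new block records. This takes time linear in the number of marks. States move only within their current block, so every splitter remains an interval and can be stored in constant time. ∎

### A.2 Proof of Proposition 3.6

*Invariant.* We show that $Fq_R\cdot c$ is constant on the blocks of $P$ between cuts. This holds after the preparation.

Consider a cut of $B$ into $S$ and $B\setminus S$. If $x$ has no edge into $S$, the axiom for $\mathsf{update}$, applied to $S$ and to $\emptyset$, gives
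$$F\chi_S^B(c(x))=F\chi_\emptyset^B(c(x)).$$
The right-hand side is constant on each block of $P$, because $\chi_\emptyset^B$ factors through the old $q_R$. It is the value computed in step 3. Hence step 5 splits $P$ by exactly $v=F\chi_S^B\cdot c$.

Write the new partition $R'$ as $\{S,B\setminus S\}+V$. Collapsing the first summand turns $q_{R'}$ into $q_R$, and collapsing the second turns it into $\chi_S^B$, up to bijections. By zippability, $Fq_R(c(x))$ and $v(x)$ together determine $Fq_{R'}(c(x))$. This restores the invariant.

*Equivalent states stay together.* Let $h$ be a morphism out of the presented coalgebra. If a map $g$ on $Y$ factors through $\Sigma h\cdot t$, then $Fg\cdot c$ factors through $F\Sigma h\cdot Ft\cdot c$, and hence through $h$.

We claim that blocks of $P$ are always unions of fibres of $h$, and that blocks of $R$ are always unions of fibres of $\Sigma h\cdot t$. The observation with $g=q_R$ gives this for the preparation, since $f$ also factors through $h$. Inductively, a splitter $U$ is a union of fibres of $h$. So $Y_i$, $B$ and $S$ are unions of fibres of $\Sigma h\cdot t$, and the observation applies to $g=\chi_S^B$.

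*The result is a quotient.* Fewer than $n$ splitters arise, so the loop terminates. At that point, elements $y,y'$ of one block of $R$ have the same symbol, and no splitter separates $y_i$ from $y'_i$. By Lemma 3.4(2), $\Sigma q_P\cdot t$ factors through $q_R$. By the invariant, $F\Sigma q_P\cdot Ft\cdot c$ is constant on the blocks of $P$, and so is $f$. Thus $q_P$ is a morphism onto a coalgebra on $P$.

*Refining $R$.* Store for each state $x$ the pairs $(y,i)$ with $y_i=x$. To process $U$, distribute the pairs of its states into reusable buckets indexed by $i$. Each pair is handled at most $\log n$ times over the run. Storing $R$ like $P$, we separate $B\cap Y_i$ from $B$ and list $S$ in time $O(|B\cap Y_i|)$. All this takes time $O((n+s)\log n)$.

Since $|S|\le|B\cap Y_i|$, we have $\sum|S|\le s\log n$. Since $|S|\le|B|/2$, each $y$ lies in at most $\log|Y|$ of the sets $S$.

*Charges.* If a cut collects $\ell\ge1$ of the $d$ edges of a cell, the two calls to $\mathsf{update}$ are charged at most $3\ell+\ell\log(d/\ell)$. The first terms sum to $3K$. Distribute the second term by assigning $\log(d/\ell)$ to each collected edge.

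The number of edges sharing a cell with a given edge never increases, and it drops from $d$ to $\ell$ when the edge is collected. Edges with the same source and target always share a cell. So if an initial cell has $d$ edges, with multiplicities $\mu_1,\dots,\mu_j$ over its targets, these edges are assigned at most
$$\sum_{i=1}^j\mu_i\log(d/\mu_i)\le d\log j$$
in total, by concavity of the logarithm. The total charge is therefore at most $3K+H$.

Finally, the cuts make at most $K$ marks, and collecting and redirecting edges takes $O(K)$ further steps. Lemma 3.4(4) completes the proof. ∎

### A.3 Proof of Theorem 3.3

Take $Y=X$ and a constant $f$. Let $\Sigma$ have one unary symbol $\sigma$, and put $t(y)=\sigma(y)$. Then $s=n$ and initially $R=\{X\}$. The preparation calls $\mathsf{init}$ for every state and $\mathsf{Split}(F!\cdot c)$ once, with $O(m+n)$ charges and marks.

Each state lies in at most $\log n$ of the sets $S$, so $K\le m\log n$. Each cell has at most $n$ targets, so $H\le m\log n$. Now apply Proposition 3.6. ∎

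### A.4 Proof of Proposition 3.7

To store $d\ge1$ labels, build a complete binary tree with $D$ leaves, where $D$ is the least power of two with $D\ge d$. Put the labels at the leaves in any order, give unused leaves the value $0$, and store at each node the sum below it. This takes time $O(d)$, which covers $\mathsf{init}$.

All trees descending from the same $u\in M^{(Y)}$ share an array that maps each edge number to its current leaf. We maintain $d\ge D/4$ for the current number $d$ of labels in a tree, and we discard empty trees.

An update with $\ell=0$ takes constant time. For $\ell\ge1$, set the $\ell$ leaves of $E'$ to $0$. Recompute their ancestors level by level, visiting each once. At depth $j$, at most $\min(\ell,2^j)$ nodes are affected. Their total number is at most
$$2\ell+\ell\,(1+\log(D/\ell))=O(\ell\log(2d/\ell)),$$
since $\ell\le d$ and $D\le4d$. Build a new tree for $E'$ in time $O(\ell)$. The sums $b$ and $b'$ are now at the two roots.

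If fewer than $D/4$ labels remain in the old tree, rebuild it in time $O(D)$. It held more than $D/2$ labels when it was built, so more than $D/4$ removals pay for this. ∎

### A.5 Proof of Theorem 5.2

Let $F=M^{(-)}$, let $Y$ be the set of transitions, and let $t(y)$ be the left-hand side of $y$. Let $c(x)(y)$ be the weight of $y$ if $y$ has right-hand side $x$, and $0$ otherwise. These maps present the coalgebra of the automaton, with $e=|Y|=k$ and $s=m-k$.

For the preparation, bucket sort the transitions by right-hand side and symbol, and build one tree for each pair $(x,\sigma)$ that occurs. The first components of the cells of $x$ are obtained from prefix and suffix sums over its trees. This takes time $O(k+n)$. Call $\mathsf{Split}(f)$. Then, for each $\sigma$, split by the total weight of $\sigma$-transitions, with default value $0$. This makes $O(k+n)$ marks.

Each $y\in Y$ has exactly one incoming edge. By Proposition 3.6,
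$$K=\sum|S|\le\min(s\log n,\ k\log k).$$
The initial cell for $(x,\sigma)$ has at most $\min(n^{\mathrm{ar}(\sigma)},k)$ targets. Summing over its edges and over all cells gives the same bound for $H$. Both claims now follow from Propositions 3.6 and 3.7, using $s\le\min(m,rk)$. ∎

### A.6 Proof of Corollary 5.3

Treat each context as a unary symbol. For every way of writing a transition as $C[x]\to x'$, create a transition $C(x')\to x$ of the same weight, and keep $f$. The backward bisimulations of the new automaton that respect $f$ are exactly the forward bisimulations of the old one. The new automaton has size $O(m)$.

It remains to number the contexts. Number the distinct prefixes $(\sigma,x_1,\dots,x_i)$ of left-hand sides by increasing length, identifying each with the pair of its last entry and the number of its predecessor. Number the suffixes likewise. A context is a pair of a prefix and a suffix. With reusable bucket arrays of size $O(m+n)$, pairs are grouped by equality in time linear in their number. The numbering thus takes time $O(m+n)$, and Theorem 5.2 applies. ∎

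### A.7 Proof of Theorem 5.4

**The automaton.** Fix $N=2^h\ge256$, a rank $r\le\sqrt N$ and an integer $a\ge1$. Put $\rho=\lceil r/2\rceil$ and $T=\rho h-1$, so that $T<N/2$. Choose distinct $\alpha_1,\dots,\alpha_r\in\mathbb F_N$. Let $V$ be the space of polynomials over $\mathbb F_N$ of degree less than $\rho$; its dimension over $\mathbb F_2$ is $T+1$.

There are $2rN$ states:

- the *value states* $(i,u)$, for $i\in[r]$ and $u\in\mathbb F_N$;
- the set $Z$ of *test states* $(i,\lambda)$, for $i\in[r]$ and $\mathbb F_2$-linear $\lambda\colon\mathbb F_N\to\mathbb F_2$.

For $z=(i,\lambda)$ and $g\in V$, put $z(g)=\lambda(g(\alpha_i))$. This is a Reed–Solomon code concatenated with a Hadamard code (cf. [1]). Distinct $g,g'\in V$ differ at more than half of the $\alpha_i$. Hence, for uniform $z\in Z$,
$$\Pr[z(g)=z(g')]\le3/4.\tag{1}$$

Let $J=[a]\times V$ be the set of *columns*. The column $(b,g)$ stands for the term
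$$\sigma_b\big((1,g(\alpha_1)),\dots,(r,g(\alpha_r))\big).$$
These terms are distinct. The *main transitions* form the set $E=Z\times J$, where $(z,j)$ leads from the term $j$ to the state $z$. Thus $|E|=arN^{\rho+1}$. There is also an *auxiliary transition* $\tau((i,\lambda))\to(i,u)$ whenever $\lambda(u)=0$. There are at most $rN^2\le|E|$ of these. All outputs are $0$.

**The weights.** Choose $e_l=(z_l,j_l)\in E$ uniformly and independently for each *level* $l\in[T]$. Write $j_l=(b_l,g_l)$ and put
$$\begin{aligned}
B_l&=\{(b_l,g)\mid z_{l'}(g)=z_{l'}(g_l)\text{ for all }l'<l\},\\
Q_l&=\big(Z\times(B_l\setminus\{j_l\})\big)\cup\{e_l\}.
\end{aligned}$$
We use bit positions named by the disjoint sets $\{*\}$, $J$, $E$ and $[T]$, with those in $[T]$ least significant. Auxiliary transitions have weight $\{*\}$. The main transition $e=(z,j)$ has weight
$$\{j\}\ \cup\ \{e\}\ \cup\ \big(Z\times(J\setminus\{j\})\big)\ \cup\ \{l\in[T]\mid e\notin Q_l\}.$$

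For $D\subseteq E$, let $\mathrm{col}(D)$ be its set of columns. The total weight of $D$ has the following properties.

- Its $J$-part is $\mathrm{col}(D)$.
- If $|\mathrm{col}(D)|\le1$, its $J$-part and $E$-part determine $D$. Otherwise its $E$-part is all of $E$.
- It lacks bit $l$ iff $D\subseteq Q_l$.

Call this automaton $I$. Let $I_l$ arise from $I$ by deleting the bits $l+1,\dots,T$ from all weights. It has the same transitions as $I$, and it depends only on $e_1,\dots,e_l$.

**Claim 1.** *Restricted to $Z$, behavioural equivalence in $I$ has the classes $\{z_l\}$ for $l\in[T]$ and $Z_0=Z\setminus\{z_1,\dots,z_T\}$.*

*Proof.* Extend this partition to the value states by relating $(i,u)$ and $(i,u')$ iff $\lambda(u)=\lambda(u')$ for all $z_l$ of the form $(i,\lambda)$. We check that the result is a backward bisimulation.

Each value state receives transitions from at least $N/2>T$ test states, and hence from $Z_0$. Related value states therefore receive the same weights from all classes.

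Two columns $(b,g)$ and $(b',g')$ are related as terms iff $b=b'$ and $z_l(g)=z_l(g')$ for all $l$. Since $V$ has dimension $T+1$, each such class $B$ has at least two columns. For $z\in Z_0$, the weight of $\{z\}\times B$ has $J$-part $B$ and $E$-part $E$, and it lacks bit $l$ iff $B\subseteq B_l\setminus\{j_l\}$. None of this depends on $z$. So we have a bisimulation, and all states in $Z_0$ are equivalent.

Conversely, we show by induction on $l$ that $z_l$ is equivalent to no other test state. Let $l'<l$ and $z_{l'}=(i,\lambda)$. Equivalent value states $(i,u)$ and $(i,u')$ receive the same weight from the class of $z_{l'}$, so $\lambda(u)=\lambda(u')$ by the inductive hypothesis. Thus $B_l$ is closed, within $J$, under equivalence of terms. Equivalent test states therefore receive the same total weight from $B_l$. But the weight of $\{z\}\times B_l$ lacks bit $l$ only for $z=z_l$. ∎

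**Runs.** Fix a deterministic algorithm that makes at most $q$ additions. To each register, associate the set $D\subseteq E$ of main transitions whose weights went into it. The register *hits* level $l$ if
$$e_l\in D\subseteq Q_l\quad\text{and}\quad|\mathrm{col}(D)|\ge2.$$
Input registers hit no level.

**Claim 2.** *The runs on $I$ and $I_l$ perform the same operations up to and including the first addition that hits a level above $l$. If there is no such addition, they give the same output.*

*Proof.* It suffices to consider a comparison of two registers, with sets $D$ and $D'$, that hit no level above $l$. If their values differ outside $[T]$, the outcome is the same in both runs. Otherwise $\mathrm{col}(D)=\mathrm{col}(D')$. If there is at most one column, then $D=D'$, and the outcome is again the same.

Suppose that there are at least two columns and that the values in $I$ differ in a bit $l'>l$, say $D\subseteq Q_{l'}$ and $D'\not\subseteq Q_{l'}$. The common columns lie in $B_{l'}$, so $D'$ must use the column $j_{l'}$. Then $D$ uses it too, which forces $e_{l'}\in D$. So the first register hits $l'$, a contradiction. The two values thus agree on all deleted bits, and deleting these bits does not change the outcome. ∎

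**Claim 3.** *The run on $I$ hits level $T$ with probability at most $(7/8)^T\exp(16q/|E|)$.*

*Proof.* Suppose that it hits $T$, and put $l_0=0$. As long as $l_{i-1}<T$, let $t_i$ be the index of the first addition that hits a level above $l_{i-1}$, and let $l_i$ be the highest level that this addition hits. We obtain sequences
$$1\le t_1<\dots<t_\nu\le q,\qquad 0<l_1<\dots<l_\nu=T.$$

One operand of addition $t_i$ contains $e_{l_i}$. Its set lies in $Q_{l_i}$, but it does not hit $l_i$. So it has only one column, and its set is $\{e_{l_i}\}$. By Claim 2, the following event occurs for each $i$:

> $A_i$: in the run on $I_{l_{i-1}}$, addition number $t_i$ exists, has an operand with set $\{e_{l_i}\}$, and hits $l_i$.

Now fix the two sequences. The event $A_i$ is determined by $e_1,\dots,e_{l_i}$. Condition on $e_1,\dots,e_{l_{i-1}}$. This fixes the run on $I_{l_{i-1}}$, and with it the addition in question. If $A_i$ is still possible, choose two distinct columns of the result. For $A_i$ to occur, both must lie in $B_{l_i}$. They must then be $(b,g)$ and $(b,g')$ with $g\ne g'$ and
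$$z_l(g)=z_l(g')\qquad\text{for all }l_{i-1}<l<l_i.$$
Moreover, $e_{l_i}$ must be one of at most two fixed transitions. By independence and (1), the conditional probability of $A_i$ is at most $(3/4)^{l_i-l_{i-1}-1}\cdot2/|E|$.

Multiplying these bounds and summing over all pairs of sequences bounds the probability in the claim by
$$\sum_{\nu=1}^T\binom q\nu\binom{T-1}{\nu-1}\Big(\frac34\Big)^{T-\nu}\Big(\frac2{|E|}\Big)^\nu.$$
Expanding $(3/4+1/8)^{T-1}$ shows that
$$\binom{T-1}{\nu-1}(3/4)^{T-\nu}\le8^{\nu-1}(7/8)^{T-1}\le8^\nu(7/8)^T.$$
Together with $\binom q\nu\le q^\nu/\nu!$, this proves the claim. ∎

**Success probability.** Let $q=\lfloor|E|T/256\rfloor$. By Claim 3 and $7/8\le\exp(-1/8)$, level $T$ is hit with probability at most $\exp(-T/16)$.

If it is not hit, the output equals the output on $I_{T-1}$, which is independent of $z_T$. By Claim 1, a correct output has at most $T$ singleton classes on $Z$, and $\{z_T\}$ is one of them. The algorithm is therefore correct with probability at most
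$$\exp(-T/16)+T/|Z|\le\exp(-(h-1)/16)+h/N.$$
This is below $1/3$ for large $N$.

By averaging over the random choices [22], the same bound holds for randomized algorithms with at most $q$ additions. Suppose that an algorithm with error at most $1/3$ makes at most $q/3$ additions in expectation on every input. Stopping it when it exceeds $q$ additions leaves success probability at least $1/3$, by Markov's inequality. This is a contradiction, so some input requires $\Omega(|E|T)$ additions in expectation.

**Parameters for (1).** Take $r=a=1$, and let $N$ be the largest power of two with $N\le\sqrt m/2$. Test states receive transitions only from value states and vice versa, so the proof is unaffected if we identify $\tau$ with $\sigma_1$. We obtain an $M_\cup^{(-)}$-coalgebra with $2N\le n$ states and at most $2N^2\le m$ edges. Here $|E|=N^2>m/16$ and $T=h-1=\Omega(\log n)$.

**Parameters for (2).** Let $N$ be the largest power of two with $N\le n^{1/3}$. For large $n$, we have $r\le\sqrt N$ and $2rN\le n$. Put $\kappa(r')=2r'N^{\lceil r'/2\rceil+1}$, so that $\kappa(1)\le n\le k$. Use the construction with the largest rank $r'\le r$ satisfying $\kappa(r')\le k$, and with $a=\lfloor k/\kappa(r')\rfloor$. Then $k/4\le|E|\le k/2$, so there are at most $k$ transitions.

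If $r'=r$, then $T=\Omega(r\log n)$. Otherwise $k<\kappa(r'+1)\le N^{\rho+3}\le N^{4\rho}$, where $\rho=\lceil r'/2\rceil$, and so $T=\Omega(\log k)$. ∎

### A.8 Proof of Theorem 5.5

Put $L=\lceil(2n^2/m)\log n\rceil$. We prove the bound $O(m\log L)$. If $L^4>n$, it follows from Theorem 3.3 and Proposition 3.7, with one extra call to $\mathsf{Split}$ for the initial partition. So assume $L^4\le n$. Then
$$n\log n\le nL\le (n^2\log n)/L\le m.\tag{2}$$

**The basic loop.** Put $X$ on the worklist and split by the initial partition. While the worklist is nonempty, remove a set $S$ and call $\mathsf{Split}(c(-,S))$. This is the usual lumping procedure [7, 18].

Every $S$ is a union of equivalence classes, so equivalent states are never separated. At the end, $c(-,S)$ is constant on blocks for $S=X$ and for every splitter $S$. By subtraction and induction along the splits, the same holds for every set that has ever been a block. The result is therefore correct.

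Call $S$ *medium* if $L\le|S|\le n/L^3$. For all other sets, we compute $c(-,S)$ by scanning the edges into $S$, with default value $0$. By Lemma 3.4(1), each state lies in $O(\log L)$ such sets, so they cost $O(m\log L)$ in total.

It remains to process the medium sets in expected time $O(m)$. There are at most $n/L$ of them, and their total size is at most $n\log n$. By (2), we can therefore afford time
$$O(n+n|S|/L)\tag{3}$$
for each. We store the edges in a dictionary with constant lookup time, built in expected time $O(m)$ [9]. A single value $c(x,S)$ can then be computed *directly* in time $O(|S|)$.

**Pools.** A block is *small* if it has at most $L$ states, and *large* otherwise. Initially, divide $X$ into $\lceil n/L\rceil$ *old pools* of size at most $L$. When a small block splits off from a large one, move all its states to the most recent *new pool*. If there is none, or if it already has at least $L$ states, open another one first.

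There are thus $O(n/L)$ pools, each of size at most $2L$. New pools are unions of small blocks, and old pools contain only states of large blocks.

Each block has a *reference state*; we write $\hat x$ for that of the block of $x$. For a small block, it is the member of least out-degree, with ties broken by a fixed order. For a large block, it is drawn uniformly and afresh for each medium set.

**Fingerprints.** At the start, choose independent uniform integers $\gamma_x\in[n^3]$. Put $\beta_x=\gamma_x$, except that for the reference state $x$ of a small block $C$ we put
$$\beta_x=-\sum_{x'\in C\setminus\{x\}}\gamma_{x'}.$$
For each pool $\Gamma$, maintain the array $\varphi_\Gamma=\sum_{x\in\Gamma}\beta_x\,c(x)\in G^X$.

Allocating the arrays takes time $O(n^2/L)$. Changing the coefficient or the pool of $x$ takes time $O(1+\deg x)$, and each state changes its pool at most once. When a small block splits, the coefficients are recomputed in time $O(L)$, and they change only at the reference states of the parts. One of these is the old reference state, whose degree is at most that of each new one. Each state becomes the reference state of a small block at most once. There are fewer than $n$ splits, so all maintenance takes time $O(m+nL+n^2/L)=O(m)$.

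**Processing a medium set.** The map $v(x)=c(x,S)-c(\hat x,S)$ has the same fibres on each block as $c(-,S)$. Compute $c(\hat x,S)$ directly for the at most $n/L$ large blocks. Then compute $\theta_\Gamma=\sum_{x\in\Gamma}\gamma_x v(x)$ for every nonempty pool, using
$$\theta_\Gamma=\begin{cases}\sum_{y\in S}\varphi_\Gamma(y)&\text{if }\Gamma\text{ is new},\\[2pt] \sum_{y\in S}\varphi_\Gamma(y)-\sum_{x\in\Gamma}\gamma_x\,c(\hat x,S)&\text{if }\Gamma\text{ is old}.\end{cases}$$
If $\theta_\Gamma=0$, take $v$ to be $0$ on $\Gamma$. Otherwise *evaluate* $\Gamma$, that is, compute $v$ on $\Gamma$ directly, in time $O(L|S|)=O(n/L^2)$. Finally, call $\mathsf{Split}$ with all states marked. Apart from the evaluations and the overall $O(n\log n)$ term of Lemma 3.4(4), this stays within (3).

**Cost of the evaluations.** Consider the *ideal run*, in which a pool is evaluated exactly when $v$ does not vanish on it. We bound the number of evaluations by counting the states with $v(x)\ne0$, summed over all medium sets.

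In a small block, such states occur only when the block splits. Small blocks therefore contribute at most $nL$.

Let $C$ be a large block with largest fibre $C'$. Since its reference state is uniform, its expected contribution is at most
$$|C\setminus C'|+\frac{|C\setminus C'|}{|C|}\,|C'|\le2\,|C\setminus C'|.$$
The set $C\setminus C'$ is the union of the splitters created from $C$. Large blocks therefore contribute at most $2n\log n$ in expectation.

So the evaluations in the ideal run take expected time $O(nL\cdot n/L^2)=O(m)$.

**Errors.** The partitions, pools and maps $v$ of the ideal run do not depend on the $\gamma_x$. Suppose that $v(x)\ne0$ for some $x\in\Gamma$, and fix all other coefficients. Since $G$ is torsion-free, at most one value of $\gamma_x$ makes $\theta_\Gamma$ vanish. There are at most $n^2$ tests, so the actual run departs from the ideal run with probability at most $1/n$. Even then Lemma 3.4 applies, and all evaluations together take time $O(n^2\log n)$. This adds $O(n\log n)$ to the expected time.

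**Verification.** For each medium set, record the reference states and the values of $v$ that were used. The medium sets are former blocks, so any two are nested or disjoint. After the run, compute the exact vectors $c(-,S)$ for all medium sets, from small to large. To do so, add the vectors of the maximal medium proper subsets of $S$ and scan the edges into the remaining states of $S$. Each edge is scanned at most once and each vector is added at most once, so this takes time $O(m+n^2/L)=O(m)$.

Check the recorded values against these vectors. If all agree, the run was a correct execution of the basic loop. Otherwise, which happens with probability at most $1/n$, discard the result and run the deterministic $O(m\log n)$ algorithm. The output is always correct, and the expected time is $O(m\log L)$. ∎
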